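\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\OP}{\mathbb{OP}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Symplectic Rigidity]{Symplectic Rigidity of Exceptional and
  Orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hwang and Mok proved that most rational homogeneous spaces $S$ of
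  Picard number one are rigid under K\"ahler deformation.  We prove a
  stronger statement for thirteen of the nineteen such spaces of type
  $E$, and for the orthogonal Grassmannians $OG(k,N)$ with $k \geq 3$
  and $N \geq 4k+2$: a compact K\"ahler manifold which is symplectic
  deformation equivalent to $S$ is biholomorphic to $S$.  The proof
  recovers the space of lines through a general point from its
  characteristic numbers.
\end{abstract}

\maketitle

\section{Introduction}

A classical theme in K\"ahler geometry is that a sufficiently
symmetric manifold should be determined by soft data.  The model
results, due to Hirzebruch--Kodaira \cite{HirzKod}, Brieskorn
\cite{Brieskorn} and Kobayashi--Ochiai \cite{KO}, concern projective
spaces and quadrics, which are singled out among Fano manifolds by
their first Chern class.  Other homogeneous spaces $S = G/P$ of Picard
number one cannot be recognized so cheaply.  The fundamental results
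here are those of Hwang and Mok \cite{HM98,HM02}, who showed that a
smooth K\"ahler limit of copies of $S$ is again $S$.  One space has to
be excluded: Pasquier and Perrin \cite{PP} found a non-homogeneous
limit of $OG(2,7)$.

The fibres of a K\"ahler family are {\em symplectic deformation
  equivalent}: after a diffeomorphism, their K\"ahler forms are joined
by a path of symplectic forms.  It is natural to ask whether this
relation alone forces a K\"ahler manifold $X$ to be biholomorphic to
$S$.  Koll\'ar and Ruan \cite{Kollar,Ruan} showed that it preserves
uniruledness, and recent work in the same direction treats rational
connectedness for deformations of toric varieties \cite{Tausik} and
the Kodaira dimension of threefolds \cite{Wu}.  In this paper we
answer the question affirmatively for
\begin{gather*}
  E_6/P_k \quad (k=1,2,3), \qquad
  E_7/P_k \quad (k=1,2,3,6,7), \qquad
  E_8/P_k \quad (k=1,3,6,7,8), \\
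  OG(k,N) \quad (k \geq 3,\ N \geq 4k+2).
\end{gather*}
Nodes are numbered as in Bourbaki.  No projective embedding or special
metric on $X$ is assumed.  Five spaces on this list are Hermitian
symmetric or adjoint, and these are dealt with quickly; most of the
work goes into the others.  We do not settle the question for all
$G/P$.  In particular six spaces of type $E$ remain open here; see
Remark~\ref{rem:left}.

Here is an outline of the argument.  Let $K$ be the moduli space of
degree-one maps $\PP^1 \to X$ which send $\infty$ to a fixed general
point, and let $C$ be the corresponding space for $S$.  Known
recognition theorems reduce the problem to showing that $K \cong C$.
In the setting of Hwang and Mok, $K$ is a limit of copies of $C$, and
so is diffeomorphic to $C$.  In ours it is only cobordant to $C$, and
it is not even clear that it is connected.

In our examples $C = \PP^a \times Y$ with $Y$ Hermitian symmetric.
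When $a = 0$ the space $K$ is Fano, and we identify it by studying its
own lines.  When $a>0$, a divisibility property of the canonical class
shows that one component of $K$ is fibred in copies of $Y$.  Chow
stability of $Y$ then gives an inequality, according to which any
further component would produce a Fano manifold with unexpectedly many
sections.  Once this is excluded the inequality becomes an equality,
and the equality forces the fibration to be trivial.

The theory of minimal rational tangents, and the reduction to $K \cong
C$ in section~\ref{sec:recognition}, are due to Hwang, Mok and Hong.
The use of curves of least degree to transport information along a
symplectic deformation goes back to Koll\'ar and Ruan, and the use of
stability to obtain slope inequalities to Cornalba--Harris \cite{CH}
and Bost \cite{Bost}.  Our contribution is the passage from the
characteristic numbers of $K$ to its isomorphism class.

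Section~\ref{sec:lines} collects what we need about lines.  The result
is stated as Theorem~\ref{thm:main} and proved in
Section~\ref{sec:main}.  The slope inequality, with its case of
equality, is proved in the Appendix.

\section{Lines Through a General Point}
\label{sec:lines}

\subsection{The moduli space} \label{sec:moduli}

Let $X$ be a Fano manifold with $\Pic X = \ZZ h$, where $h$ is ample,
and write $c_1(X) = \iota h$.  A {\em line} is a rational curve of
$h$-degree one.  Fix a general point $x \in X$ and let $K$ be the
space of degree-one maps $f:\PP^1 \to X$ with $f(\infty) = x$, modulo
automorphisms of $(\PP^1,\infty)$.  All such maps are free, so $K$ is
smooth and projective of pure dimension $p = \iota-2$.  Let $\psi$ be
the cotangent line bundle at $\infty$.  We write line bundles
additively and confuse them with their first Chern classes.  By
\cite{Kebekus,HM04} the tangent map
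\[
\tau: K \to \PP(T_xX)
\]
is a finite morphism, birational onto its image on each component, and
$\psi = \tau^\star\cO(1)$.

Let $\pi:U \to K$ be the universal curve and $\ev:U \to X$ the
evaluation map.  Set
\[
t(\gamma) = \pi_\star \ev^\star \gamma \in H^{j-2}(K;\ZZ),
\qquad \gamma \in H^j(X;\ZZ).
\]
Let $\sigma$ be the class of the section at $\infty$ and put $\xi =
\sigma+\psi$.  Then $\xi\sigma = 0$, $\xi^2 = \psi\xi$ and
$c_1(T_\pi) = \sigma+\xi$.  If $\gamma$ has positive degree then
$\ev^\star\gamma$ vanishes on the section, and so equals $\xi\,
t(\gamma)$.  In particular $t(h) = 1$ and $t(h\gamma) = \psi\,
t(\gamma)$.  Applying Grothendieck--Riemann--Roch to $T_K =
\pi_\star(\ev^\star T_X(-\sigma)) - \pi_\star(T_\pi(-\sigma))$ gives
the formula of Araujo and Castravet \cite{AC}:
\begin{equation}
  \label{eq:GRR}
  \ch(T_K) = t(\ch T_X)\, \frac{\psi}{1-e^{-\psi}} - 1 - e^{\psi}.
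\end{equation}

\subsection{Symplectic invariance} \label{sec:invariance}

Let $S = G/P$ have Picard number one and let $C$ be its space of lines
through a point.  Suppose that the compact K\"ahler manifold $X$ is
symplectic deformation equivalent to $S$.  We identify the underlying
smooth manifolds and write $\omega_s$, $0 \leq s \leq 1$, for the path
of symplectic forms.  The class $[\omega_s]$ is a non-zero multiple of
$h$ for every $s$, hence a positive multiple.  As $c_1$ does not
depend on $s$, the manifold $X$ is Fano, with $\Pic X = \ZZ h$ and
with the same index as $S$.

\begin{proposition} \label{prop:cobordism}
  Every polynomial in $\psi$, the classes $t(\gamma)$, and the Chern
  classes of the tangent bundle has the same integral over $K$ as over
  $C$.
\end{proposition}

\begin{proof}
  Join the two complex structures by a path of $\omega_s$-tame almost
  complex structures $J_s$.  A non-constant $J_s$-holomorphic sphere
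  has $h$-degree at least one, so spheres of degree one are simple and
  cannot bubble.  At both ends of the path the spheres through $x$ are
  regular for the problem with a point constraint, because
  $H^1(\PP^1, f^\star T(-1)) = 0$.  For a generic path, the
  parametrized moduli space of degree-one spheres through $x$ is
  therefore a compact oriented cobordism between $C$ and $K$ with
  their complex orientations \cite[Chapters 3, 6, 7]{MS}.  The
  universal curve, its section and the evaluation map extend over the
  cobordism.  So do $\psi$ and the classes $t(\gamma)$, and by
  \eqref{eq:GRR} the rational Chern classes are polynomials in these.
\end{proof}

In particular $K$ is non-empty, since $\int_C \psi^p \neq 0$.

\subsection{Recognition} \label{sec:recognition}

Let $X$ be a Fano manifold of Picard number one with an irreducible
covering family of lines.  The tangent directions to its members at a
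general point $x$ form the {\em variety of minimal rational tangents},
or VMRT.  Its linear span $W_x \subset T_xX$ defines a distribution
$W$ on an open subset of $X$.  We use the following results.
\begin{itemize}
\item[{\bf R1}] Iterated brackets of $W$ generate $T_X$.  The bracket
  $\Lambda^2 W_x \to T_xX/W_x$ vanishes on the lines tangent to the
  VMRT.  See \cite{HM98} and \cite[section 2]{Hwang}.
\item[{\bf R2}] If the VMRT is smooth and irreducible of dimension
  $d$, and $2(d+1) > \dim W_x$, then its tangent lines span $\Lambda^2
  W_x$ \cite[section 2]{Hwang}.  With ({\bf R1}), this shows that such
  a VMRT spans $T_xX$ whenever $2(d+1) \geq \dim X$.
\item[{\bf R3}] Let $S$ be the homogeneous space attached to a long
  simple root \cite{Mok,HH}, or a symplectic or odd symplectic
  Grassmannian \cite{HL}.  If the VMRTs of $X$ and $S$ at general
  points are projectively equivalent, then $X \cong S$.
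\end{itemize}
The next argument is taken from \cite{HM02}.

\begin{proposition} \label{prop:recognition}
  In the situation of section~\ref{sec:invariance}, suppose that $S$
  is attached to a long simple root $\alpha$ and that $(K,\psi) \cong
  (C,\psi)$ for general $x$.  Then $X \cong S$.
\end{proposition}

\begin{proof}
  Grade $\fg$ by the coefficient of $\alpha$ and let $\fn =
  \bigoplus_{i>0} \fg_i$.  The complete linear system $|\psi|$ embeds
  $C$ as the closed orbit in $\PP(\fg_1)$, so $\tau$ is induced by a
  linear surjection $\lambda:\fg_1 \to W_x$.  By Kostant's theorem,
  the relations of $\fn$ as a Lie algebra generated by $\fg_1$ are the
  translates under the Levi subgroup of $e_\alpha \wedge
  e_{\alpha+\beta}$, with $\beta$ adjacent to $\alpha$.  These are
  tangent lines to $C$.  By ({\bf R1}), $\lambda$ extends to a
  surjection from $\fn$ onto the graded Lie algebra associated to the
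  filtration of $T_xX$ by iterated brackets of $W$.  Both have
  dimension $\dim S$.  Thus $\lambda$ is injective and ({\bf R3})
  applies.
\end{proof}

\section{Identifying the Space of Lines}
\label{sec:main}

We first characterize some Fano manifolds of large index.  The theorem
is stated in section~\ref{sec:statement} and proved in
section~\ref{sec:proof}.  We write $\Sp_{10}$, $\Sp_{15}$, $\Sp_{21}$
for the spinor varieties of dimensions $10$, $15$, $21$, and $\OP =
E_6/P_1$.  Topological Euler characteristics are denoted by $\chi_{\rm
  top}$.

\subsection{Fano manifolds of large index}

Let $M \subset \PP^N$ be smooth, irreducible and non-degenerate, of
dimension $d \geq 3$, codimension $e$ and degree $D$.  Its secant
defect is $\delta = 2d+1-\dim\Sec M$.  We need the following facts
from projective geometry.
\begin{itemize}
\item[{\bf P1}] The space of quadrics containing $M$ has dimension at
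  most $\binom{e+2}{2} - \min(D,2e+1)$; this is Castelnuovo's bound
  \cite{Zak99}.  In particular the dimension is at most
  $\binom{e+1}{2}$.  If equality holds here and $e \geq 2$, then $M$
  is a rational normal scroll.  A smooth rational normal scroll with
  $N \leq 2d+1$ has $\Sec M = \PP^N$, by Terracini's lemma.
\item[{\bf P2}] Suppose that $\Sec M \neq \PP^N$ and $\delta>0$.  Then
  $\delta \leq d/2$ and
  \[
  N+1 \leq (k+1)(d+1) - \tbinom{k+1}{2}\delta,
  \qquad k = \lfloor d/\delta \rfloor.
  \]
  Equality holds only for $v_2(\PP^d)$, for $\PP^i \times \PP^j$ with
  $|i-j| \leq 1$, for $G(2,l)$, and for $\OP$.  These have $\delta =
  1,2,4,8$ respectively.  See \cite[Chapters II, V, VI]{Zak}.
\item[{\bf P3}] If $\Pic M$ is generated by the hyperplane class and
  $M$ is Fano of index $i > 2d/3$, then $M$ is conic-connected
  \cite{HK} and $\delta \geq 2i-d$; see \cite[section 3]{IR}.
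\item[{\bf P4}] Let $H$ be an ample, globally generated line bundle on
  a $d$-dimensional manifold.  If $c_1 = (d-1)H$ then $h^0(H) =
  H^d+d-1$.  In this case $H^d \leq 6$ for $d=4$, with equality only
  for $\PP^2 \times \PP^2$; $H^d \leq 5$ for $d=5,6$, with equality
  for $d=6$ only for $G(2,5)$; and $H^d \leq 4$ for $d \geq 7$
  \cite{Fujita}.  If $d=10$ and $c_1 = 8H$ then $h^0(H) \leq 16$, with
  equality only for $\Sp_{10}$ \cite{Mukai}.
\end{itemize}

Say that $(Z,H)$ {\em has type $(m,r)$} if $Z$ is a connected
projective manifold of dimension $m$, the line bundle $H$ is ample and
globally generated, $|H|$ is birational onto its image, and
\[
c_1(Z) = rH, \qquad 2r \geq m+2, \qquad Z \not\cong \PP^{r-1} \times
\PP^{r-1}.
\]Then $\Pic Z = \ZZ H$ by Wi\'sniewski's theorem \cite{W90}, and $Z$ is
covered by lines because $2r>m+1$.

Let $M$ be the space of members of one irreducible covering family of
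lines which pass through a general point $z$.  It has dimension $d =
r-2$, and the tangent map embeds it in $\PP(T_zZ) = \PP^{m-1}$.
Indeed $|H|$ is an embedding near $z$ and takes these lines to
ordinary lines, so they are determined by their tangent directions.
Their normal bundles are subsheaves of sums of copies of $\cO(1)$, so
the tangent map is also an immersion.  If $2r \geq m+3$ then any two
components of $M$ would meet, so $M$ is irreducible.  Whenever $M$ is
irreducible it is non-degenerate, by ({\bf R2}).

Let $F^j$ be the space of leading terms of sections of $H$ which
vanish to order $j$ at $z$.  Then
\begin{equation}
  \label{eq:count}
  h^0(Z,H) = 1 + m + \sum_{j \geq 2} \dim F^j.
\end{equation}
The quadrics in $F^2$ contain $M$.  Since $z$ is general, the partial
derivatives of elements of $F^{j+1}$ lie in $F^j$ \cite{GH}.  The
cubics in $F^3$ are thus singular along $M$, and vanish on every line
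joining two points of $M$.  This has two consequences.
\begin{itemize}
\item[{\bf F1}] If these lines fill $\PP^{m-1}$ then $F^j = 0$ for $j
  \geq 3$.
\item[{\bf F2}] If $M$ is irreducible and $\Sec M$ is a hypersurface
  then $\sum_{j \geq 3} \dim F^j \leq 1$.
\end{itemize}
To see ({\bf F2}), note that $\Sec M$ lies on no quadric, as such a
quadric would be singular along $M$.  So $\dim F^3 \leq 1$.  A
non-zero element of $F^4$ would then be a power of a linear form
vanishing on $M$, which is impossible.

\begin{proposition} \label{prop:models}
  Suppose that $(Z,H)$ has the same type as $(Y,\cO(1))$, and that
  either
  \begin{enumerate}
  \item $Y$ is a quadric, $\Sp_{10}$, $G(2,l)$ with $5 \leq l \leq 7$,
    or $G(3,7)$, and $h^0(Z,H) = h^0(Y,\cO(1))$; or
  \item $Y$ is $G(3,6)$, $\OP$, $\Sp_{15}$, $\Sp_{21}$ or $E_7/P_7$,
    and $\ch_2(Z) = cH^2$ with the same constant $c$ as for $Y$.
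  \end{enumerate}
  Then $(Z,H) \cong (Y,\cO(1))$.
\end{proposition}

\begin{proof}
  Quadrics are covered by \cite{KO} and $\Sp_{10}$ by ({\bf P4}).  In
  the other cases it suffices, by ({\bf R3}), to identify $M \subset
  \PP^{m-1}$.

  In (2), $M$ is irreducible and non-degenerate.  By \eqref{eq:GRR} we
  have $c_1(M) = i\psi$ with $i = c+r/2-1$, as for the VMRT of $Y$.
  In the five cases the triple $(d,i,m-1)$ is
  \[
  (4,3,8), \quad (10,8,15), \quad (8,6,14), \quad (10,7,20), \quad
  (16,12,26).
  \]
  In the first two, ({\bf P4}) gives $M = \PP^2 \times \PP^2$ and $M =
  \Sp_{10}$.  In the last three, \cite{W90} and ({\bf P3}) give
  $\delta \geq 4,4,8$.  Equality must then hold in ({\bf P2}), and $M$
  is $G(2,6)$, $G(2,7)$, $\OP$.

  Let $Y = G(2,l)$.  Then $d = l-2 \leq 5$ and $M \subset \PP^{2d-1}$.
  The secant variety fills $\PP^{2d-1}$, as otherwise $\delta \geq
  3>d/2$.  By ({\bf F1}) and \eqref{eq:count}, $\dim F^2 =
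  \binom{d}{2}$.  By ({\bf P1}), $M$ is a smooth scroll whose degree
  equals its dimension, so $M = \PP^1 \times \PP^{d-1}$.

  It remains to treat $Y = G(3,7)$.  Here $M \subset \PP^{11}$ has
  dimension $5$ and
  \begin{equation}
    \label{eq:22}
    \sum_{j \geq 2} \dim F^j = 22.
  \end{equation}
  Let $M_1,\ldots,M_s$ be the components of $M$.  They are disjoint,
  and monodromy permutes them transitively.  We claim that $s=1$.

  Suppose that $s=2$.  The evaluation map from the universal curve
  over the free members of the family is smooth, and it factors
  through an irreducible normal double cover of $Z$.  A smooth map has
  local sections through every point, so the free lines avoid the
  branch divisor of this cover.  But that divisor is non-empty,
  because $Z$ is simply connected, and is therefore ample.  This is a
  contradiction.

  Suppose that $s \geq 3$.  Any two components have join $\PP^{11}$,
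  so $\dim F^2 = 22$ by ({\bf F1}).  Let $W_i \subset T_zZ$ be the
  span of $M_i$.  Write $\dim W_i = 6+b$, so that $M_i$ has
  codimension $b$ in $\PP(W_i)$, and put $k = 6-b$.  If $k=0$ then
  $\dim F^2 \leq 21$ by ({\bf P1}), so assume that $k \geq 1$.  Let
  $F^2 = A_0 \supset A_1 \supset A_2 \supset A_3$, where $A_i$
  consists of the quadrics vanishing on $W_1,\ldots,W_i$.  Each
  $A_{i-1}/A_i$ has dimension at most $\binom{b+1}{2}$, by ({\bf P1}).

  For $i=2,3$ this dimension is also at most $b(k-1)$.  To see this,
  consider quadrics on $W_i$ which vanish on $M_i$ and on the
  codimension-$k$ subspace $W_1 \cap W_i$.  Being singular at a given
  point of $M_i$ imposes at most $b$ conditions on them.  One which is
  singular at $k-1$ general points of $M_i$ vanishes on a hyperplane
  of $W_i$.  It is then zero, since $M_i$ is irreducible and spans
  $W_i$.

  Finally, the annihilators $W_i^\perp$ have dimension $k$ and meet
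  pairwise in zero.  Thus $A_3$ lies in the kernel of the
  multiplication map $W_1^\perp \otimes W_2^\perp \to
  \operatorname{Sym}^2 W_3^\vee$.  This kernel is the exterior square
  of the intersection of the images of $W_1^\perp$ and $W_2^\perp$ in
  $W_3^\vee$.  Altogether
  \[
  \dim F^2 \leq \tbinom{b+1}{2}
  + 2\min\left\{\tbinom{b+1}{2},\, b(k-1)\right\} + \tbinom{k}{2}.
  \]
  For $b=0,\ldots,5$ the right-hand side is $15,13,15,21,19,15$.  This
  is again a contradiction.

  So $M$ is irreducible and non-degenerate.  If $\dim\Sec M \geq 10$
  then $\dim F^2 \geq 21$, by \eqref{eq:22}, ({\bf F1}) and ({\bf
    F2}).  By ({\bf P1}) equality holds, $M$ is a scroll, and $\Sec M
  = \PP^{11}$; now ({\bf F1}) contradicts \eqref{eq:22}.  Hence
  $\delta \geq 2$, and ({\bf P2}) gives $M = \PP^2 \times \PP^3$.
\end{proof}

The next result will be used to exclude unwanted components of $K$.

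\begin{proposition} \label{prop:extra}
  Let $(Y,\cO(1))$ have type $(m,r)$ and let $(Z,H)$ have type
  $(m+1,r)$.
  \begin{enumerate}
  \item If $Y$ is a quadric with $m \geq 6$, or $\Sp_{10}$, or
    $G(2,l)$ with $5 \leq l \leq 7$, then
    \[
    h^0(Z,H) \leq \left(1+\tfrac{2}{r}\right) h^0(Y,\cO(1)).
    \]
    If equality holds then $Y = G(2,l)$ and $\chi_{\rm top}(Z) <
    2\chi_{\rm top}(Y)$.
  \item If $Y = \OP$ then $\ch_2(Z) \neq cH^2$, where $c$ is the
    constant for $Y$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  In every case $2r \geq \dim Z+3$, so $M \subset \PP^m$ is
  irreducible and non-degenerate.  If (2) failed then $M$ would be a
  tenfold with $c_1 = 8\psi$ spanning $\PP^{16}$, contrary to ({\bf
    P4}).  For a quadric, ({\bf P4}) gives $h^0(Z,H) \leq m+4 <
  (m+2)^2/m$.

  For $\Sp_{10}$, $M$ is a sixfold in $\PP^{10}$.  Its secant variety
  fills $\PP^{10}$ by ({\bf P2}), and $c_1(M) = i\psi$ for an integer
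  $i$ by the Barth--Larsen theorem.  Suppose that $D \leq 8$.  A curve
  section then has genus $g \leq D-5$, by Castelnuovo's genus bound,
  and $2g-2 = (5-i)D$ gives $i \geq 5$.  By \cite{KO} and ({\bf P4})
  such a sixfold cannot span $\PP^{10}$.  So $D \geq 9$, and $\dim F^2
  \leq 6$ by ({\bf P1}).  Hence $h^0(Z,H) \leq 18 < 20$.

  For $G(2,l)$ we have $M \subset \PP^{2d}$ with $d=l-2$.  By
  \eqref{eq:count}, the inequality to be proved is $\sum_{j \geq 2}
  \dim F^j \leq \binom{d+1}{2}$.  If $\Sec M = \PP^{2d}$, this follows
  from ({\bf F1}) and ({\bf P1}).  In the case of equality $M$ is the
  scroll $S(1,\ldots,1,2)$.  By ({\bf R3}), $Z$ is then a symplectic
  or odd symplectic Grassmannian of planes, that is, a smooth
  hyperplane section of $G(2,l+1)$.  It satisfies
  \[
  \chi_{\rm top}(Z) = \tbinom{l+1}{2} - \left\lfloor \tfrac{l+1}{2}
  \right\rfloor < l(l-1) = 2\chi_{\rm top}(Y).
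  \]

  If $\Sec M \neq \PP^{2d}$ then ({\bf P2}) gives $\delta=2$ and $d
  \in \{4,5\}$.  When $d=4$ we get $M = \PP^2 \times \PP^2$ and $Z =
  G(3,6)$.  Equality holds, and $\chi_{\rm top}(Z) = 20<30$.  When
  $d=5$, $M$ is not a scroll of degree $6$, by ({\bf P1}).  Nor does
  it have degree $7$: it would then be a del Pezzo fivefold of degree
  $7$ or an isomorphic projection of a scroll in $\PP^{11}$
  \cite{Fujita}, and these are excluded by ({\bf P4}) and ({\bf P1}).
  So $D \geq 8$ and $\dim F^2 \leq 13$.  By ({\bf F2}) the inequality
  is strict.
\end{proof}

\subsection{The theorem} \label{sec:statement}

\begin{theorem} \label{thm:main}
  Let $S$ be one of the spaces in the table below.  Every compact
  K\"ahler manifold which is symplectic deformation equivalent to $S$
  is biholomorphic to $S$.
\end{theorem}

\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll|llll}
  S & C = Y & (m,r) & S & C = \PP^a \times Y & (m,r) \\ \hline
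  E_6/P_1 & \Sp_{10} & (10,8) & E_6/P_3 & \PP^1 \times G(2,5) & (6,5) \\
  E_6/P_2 & G(3,6) & (9,6) & E_7/P_3 & \PP^1 \times G(2,6) & (8,6) \\
  E_7/P_1 & \Sp_{15} & (15,10) & E_8/P_3 & \PP^1 \times G(2,7) & (10,7) \\
  E_7/P_2 & G(3,7) & (12,7) & E_7/P_6 & \PP^1 \times \Sp_{10} & (10,8) \\
  E_7/P_7 & \OP & (16,12) & E_8/P_6 & \PP^2 \times \Sp_{10} & (10,8) \\
  E_8/P_1 & \Sp_{21} & (21,12) & E_8/P_7 & \PP^1 \times \OP & (16,12) \\
  E_8/P_8 & E_7/P_7 & (27,18) & OG(k,N) & \PP^{k-1} \times Q^m & (m,m)
\end{array}
\]
Here $m$ and $r$ are the dimension and index of $Y$.  In the last
entry $k \geq 3$ and $m = N-2k-2 \geq 2k$.  On $C$ the bundle $\psi$
is $\cO(1)$ on each factor.  In every case $p = m+a$ and
\begin{equation}
  \label{eq:range}
  2r-m \geq 2a+2.
\end{equation}

\subsection{The Proof of Theorem 1} \label{sec:proof}

By Proposition~\ref{prop:recognition} it is enough to show that
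$(K,\psi) \cong (C,\psi)$.  Recall that the Schubert surfaces, which
form a basis of $H_4(S;\ZZ)$, are indexed by the nodes adjacent to
$\alpha$.  They are the planes swept out by a line in each factor of
$C$.  So $t:H^4(S;\ZZ) \to H^2(C;\ZZ)$ is an isomorphism.

\subsubsection*{Case 1: $a=0$}

Here $b_4(S)=1$, and \eqref{eq:GRR} gives $c_1(K) = r\psi$ rationally.
Every component of $K$ is therefore Fano.  By
Proposition~\ref{prop:cobordism} we have $\chi(\cO_K) = 1$, so $K$ is
connected.  Kodaira vanishing gives $h^0(K,\psi) = h^0(Y,\cO(1))$.  In
the one case where $2r=m+2$ this number is $35$, which rules out
$\PP^6 \times \PP^6$.  So $(K,\psi)$ has type $(m,r)$.

For $E_6/P_1$ and $E_7/P_2$ we conclude by
Proposition~\ref{prop:models}(1).  In the other cases $\ch_3(T_S)$ is
a multiple of $h^3$.  Indeed there is only one Schubert threefold,
except in $E_6/P_2$, where there are two and the diagram automorphism
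exchanges them.  By \eqref{eq:GRR}, $\ch_2(K)$ is the same multiple of
$\psi^2$ as $\ch_2(C)$, and Proposition~\ref{prop:models}(2) applies.

\subsubsection*{Case 2: $a>0$}

Choose $\gamma \in H^4(S;\ZZ)$ such that $t(\gamma)$ is, on $C$, the
hyperplane class of $\PP^a$.  Put $\eta = t(\gamma) \in H^2(K;\ZZ)$.
Since $h^2$ and $\gamma$ span $H^4(S;\QQ)$, formula \eqref{eq:GRR}
gives
\begin{equation}
  \label{eq:c1}
  c_1(K) = r\psi - (r-a-1)\eta
\end{equation}
in $H^2(K;\QQ)$.  We have $r-a-1>0$ by \eqref{eq:range}.  So the
integral class $\eta$ is of type $(1,1)$, and we choose a line bundle
representing it.

If $S = E_8/P_7$ then $b_6(S) = b_4(S) = 2$, so $h^3$ and $h\gamma$
span $H^6(S;\QQ)$.  In that case \eqref{eq:GRR} also gives
\begin{equation}
  \label{eq:ch2}
  \ch_2(K) = c\,\psi^2 + c'\psi\eta,
\end{equation}
where $c$ is the constant for $\OP$.

\medskip \noindent {\em Step 1: $\eta$ is nef.}  Suppose that $\eta$
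is not nef on some component.  By \eqref{eq:c1} and the cone theorem,
that component has a Mori extremal ray on which $\eta$ is negative.
Because $\eta$ is integral, every curve $\Gamma$ in the ray satisfies
\[
c_1(K) \cdot \Gamma \geq r + (r-a-1) \geq p+1.
\]
A ray has length at most $p+1$, so some such $\Gamma$ has
$\psi\cdot\Gamma = 1$ and $\eta\cdot\Gamma = -1$.  The contraction of
a ray of length $p+1$ has a fibre of dimension $p$ \cite{W91}.  Hence
the component has Picard number one, and $\eta \equiv -\psi$ on it.

Let $j$ be the even number in $\{a+1,a+2\}$.  The number
$\eta^j\psi^{p-j}$ is positive on each component of the kind just
described, and is non-negative on those where $\eta$ is nef.  By
Proposition~\ref{prop:cobordism} its total is zero.  This is a
contradiction.

\medskip \noindent {\em Step 2: the fibration.}  By \eqref{eq:c1} and
the base point free theorem, $\eta = \varphi^\star A$, where
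$\varphi:K \to B$ has connected fibres, $B$ is normal and projective
but possibly disconnected, and $A$ is ample.  For $u \gg 0$, Kodaira
vanishing and Proposition~\ref{prop:cobordism} give
\begin{equation}
  \label{eq:hilb}
  h^0(B,uA) = \chi(K,u\eta) = \tbinom{u+a}{a}.
\end{equation}
So $\dim B = a$, exactly one component $B_0$ has dimension $a$, and
$A^a=1$ on $B_0$.

Write $\chi_Y(k) = \chi(Y,\cO(k))$.  A general fibre $F$ over $B_0$
has type $(m,r)$.  Comparing coefficients of $u^a$ in
$\chi(K,k\psi+u\eta)$ shows that $\chi(F,k\psi) = \chi_Y(k)$.  By
Proposition~\ref{prop:models}, together with \eqref{eq:ch2} when $Y =
\OP$, we have $(F,\psi) \cong (Y,\cO(1))$.

\medskip \noindent {\em Step 3: $B$ has no component of dimension
  $a-1$.}  Take $n$ large, cut $B$ by $a-1$ general members of $|nA|$,
and let $K'$ be the preimage in $K$.  (If $a=1$ then $K'=K$.)  Then
\[
K' = K'_0 \sqcup Z_1 \sqcup \cdots \sqcup Z_s,
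\]
where $K'_0$ is smooth and fibres over a smooth connected curve of
genus $g$ with general fibre $Y$.  The $Z_j$ are general fibres over
the components of $B$ of dimension $a-1$, and each $(Z_j,\psi)$ has
type $(m+1,r)$.  We must show that $s=0$.  If $Y=\OP$ this follows
from \eqref{eq:ch2} and Proposition~\ref{prop:extra}(2).

The characteristic numbers of $(K',\psi)$ agree with those of
$\Gamma_0 \times Y$, where $\Gamma_0 \subset \PP^a$ is the
corresponding complete intersection curve.  Let $\nu = n^{a-1}$ be the
degree of $\Gamma_0$ and $g_0$ its genus.  Comparing $\chi(\cO)$ gives
$g = g_0+s$.  Set
\[
\chi_j(k) = \chi(Z_j,k\psi), \qquad
\epsilon_j = \frac{\int_{Z_j}\psi^{m+1}}{(m+1)\deg Y}.
\]
For $k \geq 1$ let $\cV_k$ be the direct image of $k\psi$ from $K'_0$
to its base curve.  It has rank $\chi_Y(k)$, and the higher direct
images vanish by \eqref{eq:c1} and relative Kodaira vanishing.  From
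\[
\deg\cV_k + (1-g)\chi_Y(k) + \sum_j \chi_j(k) =
\chi_Y(k)\,(k\nu+1-g_0)
\]
we obtain the slope of $\cV_k$, and comparing the integrals of
$\psi^{m+1}$ gives the degree of $K'_0$:
\[
\mu(\cV_k) = k\nu + s - \sum_j \frac{\chi_j(k)}{\chi_Y(k)}, \qquad
\frac{\int_{K'_0}\psi^{m+1}}{(m+1)\deg Y} = \nu - \sum_j \epsilon_j.
\]
The Lemma in the Appendix, applied to $k\psi$, now reads
\begin{equation}
  \label{eq:slope}
  \sum_{j=1}^s \left( \frac{\chi_j(k)}{\chi_Y(k)} - 1 - k\epsilon_j
  \right) \geq 0.
\end{equation}

Both $Z_j$ and $Y$ have $c_1 = r\psi$, so Riemann--Roch gives
\[
\chi_j(k)/\chi_Y(k) = \epsilon_j\,(k+r/2) + O(1/k).
\]
Letting $k \to \infty$ in \eqref{eq:slope} we find that $\sum_j
\epsilon_j \geq 2s/r$.  Taking $k=1$ then gives
\[
\sum_j \frac{h^0(Z_j,\psi)}{h^0(Y,\cO(1))} \geq s + \sum_j \epsilon_j
\geq s\left(1+\frac{2}{r}\right).
\]
Suppose that $s>0$.  By Proposition~\ref{prop:extra}(1) both
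inequalities are equalities, $Y = G(2,l)$, and $\chi_{\rm top}(Z_j) <
2\chi_{\rm top}(Y)$ for every $j$.  In particular $a=1$, so $K'=K$ and
$g=s$.  Equality in \eqref{eq:slope} for $k=1$ makes $K'_0$ a
$Y$-bundle, by the Lemma.  Therefore
\[
2\chi_{\rm top}(Y) = \chi_{\rm top}(K) = (2-2s)\chi_{\rm top}(Y) +
\sum_j \chi_{\rm top}(Z_j) < 2\chi_{\rm top}(Y),
\]
which is absurd.  So $s=0$.

\medskip \noindent {\em Step 4: the base is $\PP^a$, and the family is
  trivial over lines.}  By Step 3 and \eqref{eq:hilb}, the two leading
coefficients of the Hilbert polynomial of $(B_0,A)$ are those of
$\PP^a$.  Thus $(B_0,A)$ has degree one and sectional genus zero.  A
normal polarized variety of sectional genus zero has $\Delta$-genus
zero \cite{Horing}, and so $(B_0,A) \cong (\PP^a,\cO(1))$
\cite{Fujita}.  Now \eqref{eq:hilb} leaves no room for other
components.  So $B = \PP^a$ and $K$ is connected.

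Let $K_1$ be the preimage of a general line.  The calculation in Step
3, with $n=1$ and $s=0$, shows that $\mu(\cV_1) = 1$ and that equality
holds in the Lemma.  So $K_1 \subset \PP(\cV_1)$ is a $Y$-bundle over
$\PP^1$.  Its structure group, the group of linear automorphisms of
the cone over $Y$, is reductive, and by Grothendieck's theorem it
reduces to a maximal torus.  This splits $\cV_1$ into line bundles
according to weights.  The least degree among them occurs at an
extremal weight, and the corresponding section of $\PP(\cV_1)$ lies in
$K_1$.  As $\psi$ is ample, this least degree is at least one.  Since
the average degree is one, all the degrees are one.  Hence $(K_1,\psi)
\cong (\PP^1 \times Y,\cO(1,1))$.

\medskip \noindent {\em Step 5: the family is trivial.}  Put $L =
\psi-\eta$ and $v = h^0(Y,\cO(1))$.  Let $K_1 \subset \cdots \subset
K_a = K$ be the preimages of a general flag of linear subspaces.  By
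Step 4 we have $H^0(K_i,L+u\eta) = 0$ for $u<0$, and
$h^0(K_1,L+u\eta) = v(u+1)$ for $u \geq 0$.  Successive restriction
gives
\[
h^0(K_i,L+u\eta) \leq \sum_{w=0}^u h^0(K_{i-1},L+w\eta), \qquad
h^0(K,L+u\eta) \leq v\tbinom{u+a}{a}.
\]
The last inequality is an equality for $u \gg 0$, by Kodaira vanishing
and Proposition~\ref{prop:cobordism}.  So all the restriction maps
involved are surjective, and equality holds for every $u \geq 0$.

In particular $H^0(K,L)$ restricts isomorphically to $H^0(K_1,L)$, and
hence to the sections on a general fibre.  The multiplication map
$H^0(K,L) \otimes H^0(K,\eta) \to H^0(K,\psi)$ is therefore injective,
and it is bijective by the case $u=1$.  Thus $|\psi|$ defines a finite
morphism $K \to \PP^a \times \PP^{v-1}$.  It embeds a general fibre as
a copy of $Y$ in $\PP^{v-1}$.  This copy is constant along general
lines in $\PP^a$, and so is constant.  We obtain a finite birational
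morphism $K \to \PP^a \times Y$, which is an isomorphism.  This
finishes Case 2 and proves the theorem. \hfill $\qed$

\begin{remark}
  The symplectic hypothesis was used only to show that $X$ is Fano, to
  identify its integral cohomology ring and Chern classes with those
  of $S$, and in Proposition~\ref{prop:cobordism}.  So these spaces
  are determined among Fano manifolds by that topological information
  together with the genus-zero, degree-one descendant Gromov--Witten
  invariants which have a point insertion.
\end{remark}

\begin{remark} \label{rem:left}
  Up to isomorphism, the spaces of type $E$ and Picard number one
  which we have not treated are
  \[
  E_6/P_4, \quad E_7/P_4, \quad E_8/P_4, \quad E_7/P_5, \quad E_8/P_5,
  \quad E_8/P_2.
  \]
  For the first three, $C$ has three factors.  For the other three,
  \eqref{eq:range} fails.  We have no proof in these cases.  The
  example in \cite{PP} shows that the statement is false for
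  $OG(2,7)$, so no argument can apply to every $G/P$.
\end{remark}

\section*{Appendix: Families of Homogeneous Spaces over a Curve}

The inequality below is a special case of results in
\cite{CH,Bost,Zhang}.  We include the argument because we also need
the case of equality.

\begin{lemma*}
  Let $\varphi:T \to \Gamma$ be a surjective morphism from a connected
  projective manifold of dimension $m+1$ to a smooth projective curve.
  Let $L$ be an ample, globally generated line bundle on $T$, and put
  $\cV = \varphi_\star L$.  Suppose that the general fibres, polarized
  by $L$, are isomorphic to a fixed polarized rational homogeneous
  space $Y$ of degree $D$.  Then
  \[
  L^{m+1} \geq (m+1)\, D\, \mu(\cV).
  \]
  If equality holds then $T \to \PP(\cV)$ is an embedding, and the
  pair $T \subset \PP(\cV)$ is analytically locally trivial over
  $\Gamma$.
\end{lemma*}

\begin{proof}
  Let $V = H^0(Y,L)$ and $v = \dim V$.  The stabilizer in $SL(V)$ of
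  the Chow form $c_Y$ of $Y$ acts irreducibly on $V$, so it lies in no
  proper parabolic subgroup.  By Kempf's theorem \cite{Kempf} the
  orbit of $c_Y$ is closed.  Choose a homogeneous invariant $f$ of
  degree $q>0$ with $f(c_Y) \neq 0$.

  The morphism $T \to \PP(\cV)$ is finite, and is birational onto its
  image.  The Chow forms of the images of the fibres span a line
  subbundle
  \[
  \mathcal{L} \subset (\operatorname{Sym}^D \cV^\vee)^{\otimes(m+1)}
  \]
  of degree $-L^{m+1}$; it is the dual of the Deligne pairing
  \cite[section 1]{Zhang}.  The invariant $f$ gives a non-zero map
  \[
  \mathcal{L}^{\otimes q} \to (\det\cV^\vee)^{\otimes qD(m+1)/v},
  \]
  and comparing degrees gives the inequality.

  In the case of equality this map vanishes nowhere.  Trivialize $\cV$
  over a disc in $\Gamma$.  After extracting a $q$th root of a unit,
  we can choose a generator $c(y)$ of $\mathcal{L}$ over the disc with
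  $f(c(y)) = f(c_Y)$.  For general $y$, the form $c(y)$ lies in the
  union of the orbits of $\zeta c_Y$ with $\zeta^q = 1$.  These orbits
  are closed, so $c(y)$ lies in one of them for all $y$.  The orbit
  map has local holomorphic sections.  After shrinking the disc and
  changing the trivialization, the image of $T$ therefore becomes the
  product of the disc with $Y$.  In particular the image is smooth,
  and the finite birational morphism from $T$ onto it is an
  isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} C.~Araujo and A.-M.~Castravet, {\em Polarized minimal
    families of rational curves and higher Fano manifolds}, Amer. J.
  Math. 134 (2012).

\bibitem{Bost} J.-B.~Bost, {\em Semi-stability and heights of cycles},
  Invent. Math. 118 (1994).

\bibitem{Brieskorn} E.~Brieskorn, {\em Ein Satz \"uber die komplexen
    Quadriken}, Math. Ann. 155 (1964).

\bibitem{CH} M.~Cornalba and J.~Harris, {\em Divisor classes
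    associated to families of stable varieties, with applications to
    the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21
  (1988).

\bibitem{Fujita} T.~Fujita, {\em Classification theories of polarized
    varieties}, Cambridge University Press, 1990.

\bibitem{GH} P.~Griffiths and J.~Harris, {\em Algebraic geometry and
    local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. 12
  (1979).

\bibitem{HirzKod} F.~Hirzebruch and K.~Kodaira, {\em On the complex
    projective spaces}, J. Math. Pures Appl. 36 (1957).

\bibitem{HH} J.~Hong and J.-M.~Hwang, {\em Characterization of the
    rational homogeneous space associated to a long simple root by its
    variety of minimal rational tangents}, Adv. Stud. Pure Math. 50
  (2008).

\bibitem{Horing} A.~H\"oring, {\em The sectional genus of
    quasi-polarised varieties}, Arch. Math. 95 (2010).

\bibitem{Hwang} J.-M.~Hwang, {\em Geometry of minimal rational curves
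    on Fano manifolds}, ICTP Lecture Notes 6 (2001).

\bibitem{HK} J.-M.~Hwang and S.~Kebekus, {\em Geometry of chains of
    minimal rational curves}, J. Reine Angew. Math. 584 (2005).

\bibitem{HL} J.-M.~Hwang and Q.~Li, {\em Characterizing symplectic
    Grassmannians by varieties of minimal rational tangents}, J.
  Differential Geom. 119 (2021).

\bibitem{HM98} J.-M.~Hwang and N.~Mok, {\em Rigidity of irreducible
    Hermitian symmetric spaces of the compact type under K\"ahler
    deformation}, Invent. Math. 131 (1998).

\bibitem{HM02} J.-M.~Hwang and N.~Mok, {\em Deformation rigidity of
    the rational homogeneous space associated to a long simple root},
  Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem{HM04} J.-M.~Hwang and N.~Mok, {\em Birationality of the
    tangent map for minimal rational curves}, Asian J. Math. 8 (2004).

\bibitem{IR} P.~Ionescu and F.~Russo, {\em Manifolds covered by lines
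    and the Hartshorne Conjecture for quadratic manifolds}, Amer. J.
  Math. 135 (2013); arXiv:1209.2047.

\bibitem{Kebekus} S.~Kebekus, {\em Families of singular rational
    curves}, J. Algebraic Geom. 11 (2002).

\bibitem{Kempf} G.~Kempf, {\em Instability in invariant theory}, Ann.
  of Math. 108 (1978).

\bibitem{KO} S.~Kobayashi and T.~Ochiai, {\em Characterizations of
    complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ.
  13 (1973).

\bibitem{Kollar} J.~Koll\'ar, {\em Low degree polynomial equations:
    arithmetic, geometry and topology}, Progr. Math. 168 (1998).

\bibitem{MS} D.~McDuff and D.~Salamon, {\em $J$-holomorphic curves and
    symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem{Mok} N.~Mok, {\em Recognizing certain rational homogeneous
    manifolds of Picard number 1 from their varieties of minimal
    rational tangents}, AMS/IP Stud. Adv. Math. 42 (2008).

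\bibitem{Mukai} S.~Mukai, {\em Biregular classification of Fano
    3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci.
  U.S.A. 86 (1989).

\bibitem{PP} B.~Pasquier and N.~Perrin, {\em Local rigidity of
    quasi-regular varieties}, Math. Z. 265 (2010).

\bibitem{Ruan} Y.~Ruan, {\em Virtual neighborhoods and
    pseudo-holomorphic curves}, Turkish J. Math. 23 (1999).

\bibitem{Tausik} N.~Tausik, {\em Gromov--Witten nonvanishing and
    symplectic deformations of toric varieties}, arXiv:2611.13422.

\bibitem{W90} J.~Wi\'sniewski, {\em On a conjecture of Mukai},
  Manuscripta Math. 68 (1990).

\bibitem{W91} J.~Wi\'sniewski, {\em On contractions of extremal rays
    of Fano manifolds}, J. Reine Angew. Math. 417 (1991).

\bibitem{Wu} J.~Wu, {\em On the symplectic deformation invariance of
    Kodaira dimension for threefolds}, arXiv:2611.37066.

\bibitem{Zak} F.~L.~Zak, {\em Tangents and secants of algebraic
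    varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\bibitem{Zak99} F.~L.~Zak, {\em Projective invariants of quadratic
    embeddings}, Math. Ann. 313 (1999).

\bibitem{Zhang} S.~Zhang, {\em Heights and reductions of semi-stable
    varieties}, Compositio Math. 104 (1996).

\end{thebibliography}

\end{document}
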